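\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand\ZZ{\mathbb{Z}}
\DeclareMathOperator\sP{P}
\DeclareMathOperator\sE{E}
\DeclareMathOperator\cp{cap}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Minimizing the range of a perturbed random walk: optimality of ``do not move at all''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(S_k)$ be a symmetric random walk on $\ZZ^d$, and suppose that deterministic jumps are inserted between its steps. Chen and Sun conjectured that this cannot decrease the expected number of visited sites. This paper proves their conjecture for every periodic symmetric walk, in every dimension and with no assumption on the moments or the shape of the step distribution. An arbitrary holding probability may be added. For aperiodic walks, the conjecture is proved when the atoms of the step distribution are small compared with its distance from periodicity. For all symmetric walks it is proved when a single jump is inserted, and up to a factor $1-o(1)$ when the insertions are arbitrary. The exact inequality for the remaining aperiodic walks is left open.

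\bigskip
{\it AMS subject classification}: 60G50, 60K37 (primary); 60E15, 60K05 (secondary)

\bigskip
{\it Key words and phrases}: Random walk; range; Pascal principle; moving traps; time reversal; renewal sequence; log-convexity
\end{abstract}

\section{Introduction}

The study of a particle among moving traps leads to optimization problems of the form
\begin{equation}
\min_{x_1,\dots,x_n\in\ZZ^d} C(x),\qquad
C(x):=\sE\big|\{S_{k-1}-x_k,\ S_k-x_k:\ 1\leq k\leq n\}\big|,
\label{eq:objective}
\end{equation}
where $(S_k)_{k\geq0}$ is a random walk on $\ZZ^d$ with $S_0=0$ and symmetric step distribution $p$. The set in \eqref{eq:objective} is the range of the path obtained by inserting the jump $x_k-x_{k+1}$ after the $k$th step. If the sequence $x$ is constant, then $C(x)$ equals $C_n:=\sE|\{S_0,\dots,S_n\}|$. Chen and Sun \cite{CS} conjectured that this trivial choice is always optimal, that is,
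\begin{equation}
C(x)\geq C_n\qquad\mbox{for all $n\geq1$ and all $x_1,\dots,x_n\in\ZZ^d$}.
\label{eq:conjecture}
\end{equation}
(Their formulation also allows a jump before the first step and after the last. These only add points, so the two formulations are equivalent.)

Statements of this kind are called {\em Pascal principles}. The first was proved by Moreau et al.~\cite{MOBC1,MOBC2}, whose argument gives \eqref{eq:conjecture} when $p(0)\geq1/2$. Drewitz et al.~\cite{DGRS} deduced a version for walks with exponential holding times. In the continuum, Peres and Sousi \cite{PS} showed that a drift increases the expected volume of the Wiener sausage, and Drewitz et al.~\cite{DSS} extended their rearrangement inequality to L\'evy processes.

The argument of Moreau et al.\ needs the $m$-step distribution $p_m$ to be largest at the origin. This fails most severely for periodic walks, for which $p_m(0)=0$ whenever $m$ is odd. Chen and Sun \cite{CS} overcame the difficulty in two cases. The first is $d=1$ with $p(1)\geq p(2)\geq\cdots$ and $p(0)\geq p(3)$. The second is simple random walk on $\ZZ^d$, for which they verified and used the property
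\begin{equation}
p_m(y)+p_{m+1}(y)\leq p_m(0)+p_{m+1}(0),\qquad m\geq0,\quad y\in\ZZ^d.
\label{eq:CS-condition}
\end{equation}
They left general symmetric walks as an open problem, and we know of no later extension of their results.

The purpose of this paper is to settle the periodic case completely, and to go part of the way in the aperiodic case. In Section \ref{sec:periodic}, \eqref{eq:conjecture} is proved for all periodic walks (Theorem \ref{thm:periodic}). In Section \ref{sec:aperiodic} it is proved for aperiodic walks with small atoms (Theorem \ref{thm:small}), and for all walks when only one jump is inserted (Theorem \ref{thm:one}). Finally, the minimum in \eqref{eq:objective} is shown to be $(1-o(1))C_n$ for every symmetric walk (Theorem \ref{thm:asymptotic}). These results fall short of the full conjecture; what remains is stated in Question \ref{q:open}.

The approach to the periodic case shares its use of time reversal with Allaart \cite{Allaart}, who proved that a trivial rule is optimal for stopping a random walk near its maximum. His proof has two ingredients. Time reversal identifies the past of the walk with the dual walk. The key inequality, which fails for single outcomes, is then obtained by adding the contributions of two outcomes exchanged by the reversal, and using convexity. Here the first ingredient is used in Lemma \ref{lem:duality}. The second has an analogue in Lemma \ref{lem:key}, where a set of visiting times is compared with two modified sets, one shifted forward in time and one backward. Neither comparison need hold separately, but log-convexity gives the inequality for their sum.

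The main application is to trapping. Suppose a Poisson system of traps moves on $\ZZ^d$ with step distribution $p$ and holding times that need not be exponential. Work on subdiffusive traps, such as \cite{YOLBK}, assumes that a particle survives longest by staying where it is. Corollary \ref{cor:pascal} confirms this exactly for the walks of Theorems \ref{thm:periodic} and \ref{thm:small}, and to leading exponential order for all symmetric walks.

\section{The range of a periodic random walk} \label{sec:periodic}

Throughout the paper, $p$ is symmetric and $p(0)<1$. Let $\psi(\theta):=\sum_y p(y)\cos(\theta\cdot y)$. Integrals are over $\theta\in[-\pi,\pi]^d$ with respect to normalized Lebesgue measure, so that
\begin{equation*}
p_m(y)=\int\psi^m\cos(\theta\cdot y),\qquad m\geq0.
\end{equation*}
Put $p_m:=0$ for $m<0$. Define
\begin{equation*}
q_m:=\sP(S_1\neq0,\dots,S_m\neq0),\qquad r_m:=q_{m-1}-q_m,
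\end{equation*}
with $q_0=1$. Thus $r_m$ is the probability that the first return to $0$ occurs at time $m$. We shall often use the classical identities
\begin{equation}
\sum_{i=0}^m p_i(0)q_{m-i}=1,\qquad C_m=\sum_{i=0}^m q_i.
\label{eq:classical}
\end{equation}
The first comes from the last visit to $0$, and the second from time reversal; see \cite{Spitzer}. Call $p$ {\em periodic} if $p_m(0)=0$ for all odd $m$.

\begin{theorem} \label{thm:periodic}
Let $p$ be a symmetric distribution on $\ZZ^d$, $d\geq1$.
\begin{enumerate}[(i)]
\item If $p$ is periodic, then \eqref{eq:conjecture} holds.
\item More generally, \eqref{eq:conjecture} holds if $p=\varepsilon\delta_0+(1-\varepsilon)p^*$, where $0\leq\varepsilon<1$ and $p^*$ is symmetric and periodic.
\end{enumerate}
\end{theorem}

\begin{example}
The theorem covers every symmetric walk whose nonzero steps have an odd coordinate sum. This includes all symmetric nearest-neighbor walks, however anisotropic, and all symmetric walks on $\ZZ$ with odd steps, however heavy their tails.
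\end{example}

\begin{remark}
Condition \eqref{eq:CS-condition} fails for every periodic $p$ that is not uniform on its support. Indeed, for $m=1$ it would require $\max_y p(y)\leq\sum_y p(y)^2$.
\end{remark}

\begin{example}
Symmetry cannot be omitted. If $S_k=k$ and $x_k=k$ on $\ZZ$, then $C(x)=2$, whereas $C_n=n+1$.
\end{example}

The proof rests on three lemmas. The first two do not require periodicity. Define
\begin{equation*}
H_a:=\sum_{i=0}^a q_{a-i}\psi^i,\qquad a\geq0.
\end{equation*}

\begin{lemma} \label{lem:duality}
For every symmetric walk and all $a,b\geq0$, the following hold.
\begin{enumerate}[(i)]
\item $H_a(\theta)\geq0$ for all $\theta$.
\item If $\tilde S$ is an independent copy of $S$, then for $y\in\ZZ^d$,
\begin{equation}
\sE\big|\{S_0,\dots,S_a\}\cup(y+\{\tilde S_0,\dots,\tilde S_b\})\big|
=C_a+C_b-\int H_aH_b\cos(\theta\cdot y).
\label{eq:union}
\end{equation}
Moreover,
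\begin{equation}
C_{a+b+i}=C_a+C_b-\int\psi^iH_aH_b,\qquad i=0,1.
\label{eq:splitting}
\end{equation}
\item The integral $\int(1-\psi)^2H_aH_b$ is at least $3r_{a+b+2}$. If $a+b\geq1$, it is also at least $r_{a+b+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_a(y):=\sP(y\in\{S_0,\dots,S_a\})$. Decomposing at the last visit to $y$ gives $h_a=\sum_{i\leq a}q_{a-i}p_i$, so $H_a$ is the Fourier transform of $h_a$. For $j\geq1$, put
\begin{equation*}
f_j(y):=\sP(S_1\neq0,\dots,S_j\neq0,\ S_j=y).
\end{equation*}
This function is symmetric, vanishes at $0$, and has sum $q_j$. Reversing the order of the first $j$ steps shows that $f_j(y)$ is also the probability that $y$ is first visited at time $j$. Hence $h_{a+1}-h_a=f_{a+1}$. Since also $H_{a+1}=q_{a+1}+\psi H_a$, we obtain
\begin{equation}
(1-\psi)H_a=q_{a+1}-\sum_y f_{a+1}(y)\cos(\theta\cdot y)\geq0.
\label{eq:H-identity}
\end{equation}
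This proves (i) where $\psi<1$. Where $\psi=1$, we have $H_a=C_a>0$.

The intersection of the two sets in \eqref{eq:union} has expected size $\sum_z h_a(z)h_b(z-y)$, so \eqref{eq:union} follows from Parseval's identity. Seen from time $a$, the reversed past $(S_{a-k}-S_a)_{k\leq a}$ is a copy of the dual walk $-S$, and hence of $S$. It is independent of the future. So \eqref{eq:splitting} follows from \eqref{eq:union}, by taking $y=0$ when $i=0$ and by averaging over $y$ with weights $p(y)$ when $i=1$.

For (iii), cut a first-return loop at time $j$ and reverse its second part. This gives
\begin{equation}
r_{j+k}=\sum_y f_j(y)f_k(y)\leq\tfrac12 q_jq_k,\qquad j,k\geq1,
\label{eq:loop}
\end{equation}
where the inequality holds because $f_k(y)=f_k(-y)\leq q_k/2$. By \eqref{eq:H-identity}, Parseval's identity and \eqref{eq:loop},
\begin{equation*}
\int(1-\psi)^2H_aH_b=q_{a+1}q_{b+1}+r_{a+b+2}\geq3r_{a+b+2}.
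\end{equation*}
If, say, $b\geq1$, then $q_{b+1}\geq q_b/2$, because $p(y)\leq1/2$ for $y\neq0$. Therefore $q_{a+1}q_{b+1}\geq\frac12q_{a+1}q_b\geq r_{a+b+1}$.
\end{proof}

It is convenient to view \eqref{eq:objective} as a hitting problem. Start one walker at each site $z\in\ZZ^d$, with space-time path $(j,z+S_j)_{j\geq0}$. For a finite set $A\subset\{0,1,\dots\}\times\ZZ^d$, let $\cp(A)$ be the expected number of walkers that hit $A$. Then
\begin{equation}
C(x)=\cp(A_x),\qquad A_x:=\{(k-1,x_k),\ (k,x_k):\ 1\leq k\leq n\}.
\label{eq:capacity}
\end{equation}
Let $\mu(k,y)\in[0,1]$ be the expected number of walkers that first hit $A$ at $(k,y)$, so that $\cp(A)=\sum_A\mu(k,y)$. The expected number of walkers at any space-time point is $1$. Hence, by the Markov property,
\begin{equation}
\sum_{(k,y)\in A}\mu(k,y)\,p_{j-k}(z-y)=1,\qquad (j,z)\in A.
\label{eq:first-hit}
\end{equation}
This identity is the basis of the arguments in \cite{MOBC2} and \cite{CS}. We use it mostly in the following form.

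\begin{lemma} \label{lem:weights}
Suppose $w:A\to[0,\infty)$ satisfies
\begin{equation*}
\sum_{(j,z)\in A}w(j,z)\,p_{j-k}(z-y)\leq1\qquad\mbox{for all $(k,y)\in A$}.
\end{equation*}
Then $\cp(A)\geq\sum_A w(j,z)$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:first-hit} by $w(j,z)$ and sum over $(j,z)\in A$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma} \label{lem:key}
Let $p$ be periodic. Let $T$ be a finite nonempty set of nonnegative integers whose consecutive elements differ by at most $2$, and put $L:=\max T-\min T$. If $A$ contains a point $(j,y_j)$ for each $j\in T$, then
\begin{equation*}
\cp(A)\geq\tfrac12C_{L+1}+\Delta_L,
\end{equation*}
where $\Delta_L:=0$ for even $L$, $\Delta_1:=\frac38r_4$, and $\Delta_L:=\frac18\max\{3r_{L+3},r_{L+1}\}$ for odd $L\geq3$.
\end{lemma}

The points $y_j$ will be eliminated by comparing the walk with a renewal process, which we construct first. Put
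\begin{equation*}
\bar p_m:=\int|\psi|^m,\qquad m\geq0.
\end{equation*}
Then $p_m(y)\leq\bar p_m$ for all $m$ and $y$, and $\bar p_m=p_m(0)$ for even $m$.

On $L^2([-\pi,\pi]^d)$, let $M$ be multiplication by $|\psi|$, and let $D$ be the orthogonal projection onto the functions of mean zero. Define
\begin{equation*}
\bar r_j:=\langle 1,M(DM)^{j-1}1\rangle,\qquad j\geq1.
\end{equation*}
In $\bar p_m=\langle1,M^m1\rangle$, insert $D+(I-D)$ between consecutive factors $M$, and group the terms by the first occurrence of $I-D$. This gives the renewal equation
\begin{equation*}
\bar p_m=\sum_{j=1}^m\bar r_j\bar p_{m-j},\qquad m\geq1.
\end{equation*}
We have $\bar r_1\geq0$, and for $j\geq2$,
\begin{equation*}
\bar r_j=\langle DM1,(DMD)^{j-2}DM1\rangle.
\end{equation*}
Since $DMD$ is a positive semidefinite contraction, $(\bar r_j)_{j\geq2}$ is the moment sequence of a positive measure on $[0,1]$. In particular, it is nonnegative and log-convex. (This fact goes back to Kaluza \cite{Kaluza}.)

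The renewal equation gives $\sum_j\bar r_ju^j=1-1/\sum_m\bar p_mu^m<1$ for $0<u<1$, so $\sum_j\bar r_j\leq1$. Thus $(\bar r_j)$ is the gap distribution of a possibly terminating renewal process, which has a point at distance $m$ from its start with probability $\bar p_m$. Put $\bar q_j:=1-\sum_{i\leq j}\bar r_i$. The sequence $(\bar q_j)_{j\geq1}$ is the sum of a nonnegative constant and of shifts of $(\bar r_j)_{j\geq2}$, so it is log-convex too. Hence
\begin{equation}
\bar r_j^{\,2}\leq\bar r_{j-1}\bar r_{j+1}\quad(j\geq3),\qquad
\bar q_j^{\,2}\leq\bar q_{j-1}\bar q_{j+1}\quad(j\geq2).
\label{eq:log-convex}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Since $\cp$ is monotone and invariant under time shifts, we may assume that $A=\{(j,y_j):j\in T\}$ and $\min T=0$.

For $j\in T$, let $w_j$ be the probability that the renewal process started at $j$ has no later point in $T$. Decomposing at its last point in $T$ gives
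\begin{equation}
\sum_{j\in T,\,j\geq k}\bar p_{j-k}w_j=1,\qquad k\in T.
\label{eq:triangular}
\end{equation}
This triangular system determines the $w_j$. Since $p_m\leq\bar p_m$, Lemma \ref{lem:weights} yields
\begin{equation*}
\cp(A)\geq K(T):=\sum_{j\in T}w_j.
\end{equation*}

We next replace $T$ by a regular set $T^*$. If $L$ is even, put $c:=0$. If $L$ is odd, let $c$ be the smallest odd element of $T$. In both cases, define
\begin{equation*}
T^*:=\{j:\ 0\leq j<c,\ j\mbox{ even}\}\cup\{c,c+2,\dots,L\}.
\end{equation*}
Because the gaps of $T$ are at most $2$, the sets $T$ and $T^*$ agree on $[0,c]$. We claim that
\begin{equation}
K(T)\geq K(T^*).
\label{eq:rounding}
\end{equation}

For a nonempty set $B=\{b_1<\dots<b_s\}\subset\{0,\dots,L\}$, put
\begin{equation*}
W(B):=\bar q_{b_1}\,\bar r_{b_2-b_1}\cdots\bar r_{b_s-b_{s-1}}\,\bar q_{L-b_s}.
\end{equation*}
Sum $W(B)$ over the sets $B$ whose last point in $T$ is $j$. The part of $B$ before $j$ contributes the factor $\sum_{b\leq j}\bar q_b\bar p_{j-b}=1$, and the part after $j$ contributes $w_j$. Therefore
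\begin{equation*}
K(T)=\sum_{B\neq\emptyset}W(B)-\sum_{B\neq\emptyset,\ B\cap T=\emptyset}W(B),
\end{equation*}
and the same formula holds for $T^*$.

For $b\in\{0,\dots,L\}\setminus T$, define
\begin{equation*}
b^\pm:=\begin{cases} b, & b\notin T^*,\\ b\pm1, & b\in T^*.\end{cases}
\end{equation*}
In the second case $c<b<L$. So in both cases $b^\pm\in\{1,\dots,L-1\}\setminus T^*$. Distinct points outside $T$ differ by at least $2$, so the maps $b\mapsto b^+$ and $b\mapsto b^-$ are strictly increasing. They induce injective maps $B\mapsto B^+$ and $B\mapsto B^-$ from the sets avoiding $T$ to the sets avoiding $T^*$.

Compare the products $W(B^-)$, $W(B)$ and $W(B^+)$ factor by factor. Corresponding subscripts are either all equal, or are three consecutive integers with that of $W(B)$ in the middle. Furthermore, every subscript of $\bar q$ is at least $1$, and every subscript of $\bar r$ is at least $2$, since no two points outside $T^*$ are adjacent. Thus \eqref{eq:log-convex} applies, and
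\begin{equation*}
W(B)\leq\sqrt{W(B^+)W(B^-)}\leq\tfrac12\big[W(B^+)+W(B^-)\big].
\end{equation*}
Summing over the sets $B$ that avoid $T$ proves \eqref{eq:rounding}.

It remains to evaluate $K(T^*)$. Let primes denote quantities belonging to the symmetric walk $(S_{2i})_{i\geq0}$. By periodicity, $q_{2i}=q_{2i+1}$, and
\begin{equation*}
\psi'=\psi^2,\qquad q'_i=q_{2i},\qquad r'_i=r_{2i},\qquad C'_i=\tfrac12C_{2i+1}.
\end{equation*}
If $L$ is even, then \eqref{eq:classical} shows that $w_j=q_{L-j}$ solves \eqref{eq:triangular} for $T^*$. Hence $K(T^*)=C'_{L/2}=\frac12C_{L+1}$, as required.

If $L$ is odd, write $c=2a+1$ and $L=c+2b$. Again $w_j=q_{L-j}$ for $j\in T^*$ with $j\geq c$, and these weights add up to $C'_b$. For $k=0,2,\dots,2a$, equation \eqref{eq:triangular} becomes
\begin{equation*}
\sum_{j=k,k+2,\dots,2a}p_{j-k}(0)w_j=1-\int|\psi|^{2a+1-k}H'_b.
\end{equation*}
Multiply by $q_k$, sum over these $k$, and use \eqref{eq:classical}. The result is
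\begin{equation*}
K(T^*)=C'_a+C'_b-\int|\psi|H'_aH'_b.
\end{equation*}
Now $H'_aH'_b\geq0$, and
\begin{equation*}
|\psi|=\frac{1+\psi^2}{2}-\frac{(1-|\psi|)^2}{2}\leq\frac{1+\psi'}{2}-\frac{(1-\psi')^2}{8}.
\end{equation*}
Applying parts (ii) and (iii) of Lemma \ref{lem:duality} to $(S_{2i})$, we conclude that
\begin{equation*}
K(T^*)\geq\tfrac12(C'_{a+b}+C'_{a+b+1})+\Delta_L=\tfrac14(C_L+C_{L+2})+\Delta_L.
\end{equation*}
Finally, $C_L+C_{L+2}=2C_{L+1}$, because $q_{L+1}=q_{L+2}$.
\end{proof}

\begin{remark}
Rounding in both directions is a familiar device in discrete convexity; compare the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec \cite{KL}. No result of that kind is used above.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
(i) The case $n=1$ is trivial, so let $n\geq2$. As the walk has no loops of odd length, there is a coloring $\chi:\ZZ^d\to\{-1,1\}$ with $\chi(y)=-\chi(z)$ whenever $p(y-z)>0$. The sign $(-1)^j\chi(y)$ is then constant along the space-time path of each walker. Split $A_x$ into sets $A^+$ and $A^-$ according to this sign. No walker can hit both, so by \eqref{eq:capacity},
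\begin{equation*}
C(x)=\cp(A^+)+\cp(A^-).
\end{equation*}

Let $T^\pm$ be the set of times occurring in $A^\pm$. The points $(k-1,x_k)$ and $(k,x_k)$ have opposite signs. Hence both $T^+$ and $T^-$ meet $\{k-1,k\}$ for $1\leq k\leq n$, and Lemma \ref{lem:key} applies to each. Moreover, $A_x$ has only one point at time $0$ and only one at time $n$. So the minima of $T^+$ and $T^-$ are $0$ and $1$ in some order, and their maxima are $n-1$ and $n$ in some order. The two values of $L$ are therefore either both $n-1$, or $n$ and $n-2$.

In the first case, the lemma gives $C(x)\geq C_n$ at once. In the second case, it gives
\begin{equation*}
C(x)\geq\tfrac12(C_{n+1}+C_{n-1})+\Delta_n+\Delta_{n-2}=C_n-\tfrac12r_{n+1}+\Delta_n+\Delta_{n-2}.
\end{equation*}
If $n$ is even, then $r_{n+1}=0$. If $n$ is odd, then $n\geq3$, so that $\Delta_n\geq\frac18r_{n+1}$ and $\Delta_{n-2}\geq\frac38r_{n+1}$. Either way, $C(x)\geq C_n$.

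(ii) Condition on the indices $k_1<\dots<k_m$ of the nonzero steps. The unperturbed range is then that of an $m$-step walk with step distribution $p^*$. If $m\geq1$, the set in \eqref{eq:objective} contains the corresponding set for this walk and the sequence $x_{k_1},\dots,x_{k_m}$, and (i) applies. If $m=0$, the unperturbed range is a single point. Averaging over the indices completes the proof.
\end{proof}

\section{The range of an aperiodic random walk} \label{sec:aperiodic}

The preceding proof depends on splitting the walkers into two classes that hit disjoint parts of $A_x$. For an aperiodic walk there is no such splitting, and different arguments are needed. Subsection \ref{subsec:small} restricts the walk, and Subsection \ref{subsec:one} restricts the insertions. Subsection \ref{subsec:general} restricts neither, but gives an asymptotic result.

\subsection{The case of small atoms} \label{subsec:small}

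Periodic walks have $\min\psi=-1$, so $1+\min\psi$ measures the distance from periodicity.

\begin{theorem} \label{thm:small}
Let $p$ be symmetric on $\ZZ^d$, and suppose that for some $0\leq\rho<1$,
\begin{equation}
\psi\geq-\rho\qquad\mbox{and}\qquad\int|\psi|\leq\frac{(1-\rho)^2}{160}.
\label{eq:small}
\end{equation}
Then \eqref{eq:conjecture} holds.
\end{theorem}

\begin{example}
Since $(\int|\psi|)^2\leq\sum_yp(y)^2\leq\max_y p(y)$, the second condition holds when all atoms are small enough. For instance, fix $d\geq1$ and $c_1,c_2>0$. Suppose that $p\leq c_2R^{-d}$ everywhere, and that $p\geq c_1R^{-d}$ on $\{-R,\dots,R\}^d\setminus\{0\}$. For large $R$, the uniform distribution on this set has characteristic function at least $-1/2$. So $1+\psi$ is bounded below by a positive constant independent of $R$, and \eqref{eq:small} holds for all large $R$. Recurrent walks are thus included, and no monotonicity of $p$ is needed.
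\end{example}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Put $\alpha:=\int|\psi|$, $\lambda:=(1+\rho)/2$ and $g:=1-\lambda=\lambda-\rho$. Then $g\leq\lambda$ and $\alpha\leq g^2/40$. Since $\max p\leq\alpha$,
\begin{equation}
q_{i+1}\geq(1-\alpha)q_i,\qquad i\geq0.
\label{eq:ratio}
\end{equation}
Also, for $m\geq1$ and all $y$,
\begin{equation}
p_m(y)-p_m(0)\leq2\int_{\{\psi<0\}}|\psi|^m\leq2\alpha\lambda^{m-1}.
\label{eq:excess}
\end{equation}

Let $J:=\{1\leq s<n:x_s\neq x_{s+1}\}$ be the set of insertion times. When $J$ is empty, the weights $q_{n-j}$ give equality in Lemma \ref{lem:weights}. In general we move some weight to each $s\in J$ from earlier times. With $\nu_l:=g\lambda^{l-1}$ for $l\geq1$, define
\begin{equation*}
w_j:=q_{n-j}+\tfrac14q_{n-j}1_J(j)-\tfrac14\sum_{s\in J,\,s>j}q_{n-s}\nu_{s-j},\qquad 0\leq j\leq n.
\end{equation*}
As $\sum_l\nu_l=1$, we have $\sum_jw_j\geq C_n$. By \eqref{eq:ratio}, the sum over $s$ is at most $q_{n-j}\,g/(g-\alpha)\leq2q_{n-j}$. Hence
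\begin{equation}
\tfrac12q_{n-j}\leq w_j\leq\tfrac54q_{n-j},\qquad\mbox{and}\qquad w_j\geq\tfrac34q_{n-j}\ \mbox{ for }j\in J.
\label{eq:weight-bounds}
\end{equation}
The set $A_x$ has two points at each time in $J$, and one point at every other time in $\{0,\dots,n\}$. Divide $w_j$ equally among the points at time $j$. Fix $(k,y)\in A_x$, and let $U$ be the sum in Lemma \ref{lem:weights}. It suffices to show that $U\leq1$.

First consider the sum with all points placed at the same site. By \eqref{eq:classical},
\begin{equation}
\sum_{j\geq k}w_jp_{j-k}(0)=1+\tfrac14q_{n-k}1_J(k)+\tfrac14\sum_{s\in J,\,s>k}q_{n-s}\int\varphi_{s-k},
\label{eq:static}
\end{equation}
where $\varphi_l:=\psi^l-\sum_{i=1}^l\nu_i\psi^{l-i}$. Where $\psi\geq0$, we use $\psi^{l-i}\geq\psi^l$ for $i<l$ to get $\varphi_l\leq-\nu_l+\lambda^{l-1}\psi^l$. Where $\psi<0$,
\begin{equation*}
\varphi_l\leq-\nu_l+|\psi|^l+\sum_{m=1}^{l-1}\nu_{l-m}|\psi|^m
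\leq-\nu_l+|\psi|\lambda^{l-1}\Big(1+\frac{g}{\lambda-\rho}\Big).
\end{equation*}
In both cases $\varphi_l\leq(2|\psi|-g)\lambda^{l-1}$. Therefore
\begin{equation}
\int\varphi_l\leq-\tfrac12g\lambda^{l-1},\qquad l\geq1.
\label{eq:phi}
\end{equation}

If $J$ has no element $s\geq k$, then all points of $A_x$ from time $k$ onward lie at $y$, and $U=1$. Otherwise let $s$ be the smallest such element. The points at times $k\leq j<s$ lie at $y$. By \eqref{eq:ratio}, \eqref{eq:excess} and \eqref{eq:weight-bounds}, the terms with $j>k$ in $U$ exceed those on the left of \eqref{eq:static} by at most
\begin{equation*}
\sum_{j=s}^n\tfrac52\alpha q_{n-j}\lambda^{j-k-1}\leq\frac{5\alpha}{g}\,q_{n-s}\lambda^{s-k-1}\leq\tfrac18gq_{n-s}\lambda^{s-k-1}.
\end{equation*}
If $s>k$, then by \eqref{eq:phi} this is cancelled by the term of \eqref{eq:static} indexed by $s$, and the later terms are nonpositive. If $s=k$, only half of $w_k$ lies at $y$, so
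\begin{equation*}
U\leq1+\tfrac14q_{n-k}-\tfrac12w_k+\frac{g}{8\lambda}q_{n-k}\leq1
\end{equation*}
by \eqref{eq:weight-bounds}. This completes the proof.
\end{proof}

\subsection{The case of one insertion} \label{subsec:one}

\begin{theorem} \label{thm:one}
Let $p$ be any symmetric distribution on $\ZZ^d$. If $x_1=\dots=x_a$ and $x_{a+1}=\dots=x_n$ for some $1\leq a<n$, then $C(x)\geq C_n$.
\end{theorem}

\begin{proof}
Put $y:=x_a-x_{a+1}$, and reverse the first $a$ steps. By \eqref{eq:union} and \eqref{eq:splitting},
\begin{equation*}
C(x)-C_n=\int H_aH_{n-a}\big(1-\cos(\theta\cdot y)\big).
\end{equation*}
The integrand is nonnegative by Lemma \ref{lem:duality}(i).
\end{proof}

\subsection{The general case} \label{subsec:general}

\begin{theorem} \label{thm:asymptotic}
For every symmetric distribution $p$ on $\ZZ^d$,
\begin{equation*}
\lim_{n\to\infty}\ \frac{1}{C_n}\inf_{x_1,\dots,x_n}C(x)=1.
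\end{equation*}
\end{theorem}

\begin{proof}
Only the lower bound needs proof. Let $q:=\lim q_m$, and note that $C_n\to\infty$.

Suppose first that $q=0$. Following Chen and Sun \cite{CS}, we add the identities \eqref{eq:first-hit} for $A_x$ at $(j-1,x_j)$ and $(j,x_j)$. In place of \eqref{eq:CS-condition}, we use the inequality
\begin{equation*}
p_{l-1}(y)+p_l(y)\leq p_{l-1}(0)+p_l(0)+e_l,\qquad l\geq0,
\end{equation*}
where $e_0:=0$ and $e_l:=2\int_{\{\psi<0\}}|\psi|^{l-1}(1-|\psi|)$ for $l\geq1$. Observe that $\sum_le_l\leq2$. With $m_k:=\sum_y\mu(k,y)\leq2$, we get
\begin{equation*}
2\leq\sum_{k=0}^jm_k\big[p_{j-k-1}(0)+p_{j-k}(0)+e_{j-k}\big],\qquad 1\leq j\leq n.
\end{equation*}
Multiply by $q_{n-j}$, sum over $j$, and apply \eqref{eq:classical}. This gives
\begin{equation*}
2C_{n-1}\leq2C(x)+\sum_{k=0}^nm_k\,(e*q)_{n-k},\qquad (e*q)_i:=\sum_{l\leq i}e_lq_{i-l}.
\end{equation*}
By dominated convergence, $(e*q)_i\to0$. So for every $\delta>0$ the last sum over $k$ is at most $\delta C(x)+K_\delta$, where $K_\delta$ depends on neither $n$ nor $x$. The assertion follows.

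Suppose next that $q>0$, so that $C_n\sim nq$ and $\int(1-\psi)^{-1}=\sum_mp_m(0)=1/q$. Here we use a form of the classical Dirichlet principle. Let $v_k(y)\in[0,1]$ be the expected number of walkers at $(k,y)$ that have hit $A_x$ by time $k$. Then $v_k(y)=1$ if $(k,y)\in A_x$, and for $k\geq1$, $v_k(y)=(p*v_{k-1})(y)$ otherwise. Define
\begin{equation*}
\Phi_k:=\sum_y\big[2v_k(y)-v_k(y)^2\big],
\end{equation*}
so that $\Phi_0=1$.

Fix $1\leq k\leq n$, and translate space so that $x_k=0$. Let $\hat v$ be the Fourier transform of $v_{k-1}$, and put $\beta:=1-(p*v_{k-1})(0)$. Then $\int\hat v=1$ and $\int\psi\hat v=1-\beta$. Convolution with $p$ increases the sum defining $\Phi_{k-1}$ by $\int(1-\psi^2)|\hat v|^2$. Raising the value at $0$ to $1$ adds $\beta^2$, and raising any other value to $1$ adds a nonnegative amount. Expanding $(1-\psi^2)|\hat v-q/(1-\psi)|^2\geq0$, we find
\begin{align*}
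\Phi_k-\Phi_{k-1}&\geq2q\int(1+\psi)\,\mathrm{Re}\,\hat v-q^2\int\frac{1+\psi}{1-\psi}+\beta^2\\
&=2q(2-\beta)-(2q-q^2)+\beta^2\\
&=2q+(\beta-q)^2.
\end{align*}
Hence $2C(x)=2\sum_yv_n(y)\geq\Phi_n+1\geq2+2nq$, and the proof is complete.
\end{proof}

We end with the consequence for trapping. Place independent Poisson$(1)$ numbers of traps at the sites of $\ZZ^d$. Let the traps move independently with step distribution $p$ and i.i.d.\ holding times, whose distribution on $(0,\infty)$ is continuous. For a right-continuous path $X:[0,\infty)\to\ZZ^d$ with locally finitely many jumps, let $\Sigma_t(X)$ be the probability that $X$ meets no trap by time $t$.

\begin{corollary} \label{cor:pascal}
Let $p$ be symmetric.
\begin{enumerate}[(i)]
\item Under the hypotheses of Theorem \ref{thm:periodic} or Theorem \ref{thm:small}, $\Sigma_t(X)\leq\Sigma_t(0)$ for all $X$ and all $t$.
\item In all cases, $\sup_X\log\Sigma_t(X)\sim\log\Sigma_t(0)$ as $t\to\infty$.
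\end{enumerate}
\end{corollary}

\begin{proof}
The reduction is that of \cite[Section 2]{CS}. If $Y$ is a trap started at $0$, integrating out the Poisson field gives
\begin{equation*}
-\log\Sigma_t(X)=\sE\big|\{Y(s)-X(s):0\leq s\leq t\}\big|.
\end{equation*}
Condition on the step times $\tau_1<\dots<\tau_N\leq t$ of $Y$. Almost surely these are continuity points of $X$, so the set above contains the set in \eqref{eq:objective} with $n=N$ and $x_k=X(\tau_k)$. For $X\equiv0$, its conditional expected size is $C_N$. This proves (i).

By Theorem \ref{thm:asymptotic}, for each $\delta>0$ there is a constant $K'_\delta$ such that $C(x)\geq(1-\delta)C_n-K'_\delta$ for all $n$ and $x$. Since $\sE C_N\to\infty$ as $t\to\infty$, (ii) follows.
\end{proof}

\begin{question} \label{q:open}
Does \eqref{eq:conjecture} hold for every aperiodic symmetric walk? A counterexample would need at least two insertions, and could improve on the constant sequence only by $o(C_n)$.
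\end{question}

\end{document}
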